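\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,urlcolor=black,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\NHol}{\mathrm{NHol}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Norm}{\mathrm{Norm}}

\begin{document}

\title[Tsang's theorem on the multiple holomorph]{A short proof of Tsang's theorem on the multiple holomorph of centerless groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element of the multiple holomorph $\NHol(G)$ of a group $G$ determines a permutation of $G$ and two homomorphisms from $G$ to $\Aut(G)$. For centerless $G$, finite or not, Tsang proved a structure theorem for these three maps, with criteria for the square of the element to lie in $\Hol(G)$. We give a short proof of the whole theorem. The commutator calculations of the original proof are replaced by a single projection $\Hol(G)\to\Aut(G)$, applied to the left and right translations. We also show that one of Tsang's sufficient conditions is necessary, and that $\NHol(G)/\Hol(G)$ can have exponent greater than $2$ for finite centerless $G$.
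\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every element $\sigma$ of a group $G$ defines a left and a right translation
\[ \lambda(\sigma):x\mapsto \sigma x,\qquad \rho(\sigma):x\mapsto x\sigma^{-1} \]
in the symmetric group $\Perm(G)$. Taking normalizers in $\Perm(G)$ twice, one obtains the \emph{holomorph} and the \emph{multiple holomorph}
\[ \Hol(G)=\Norm(\lambda(G)),\qquad \NHol(G)=\Norm(\Hol(G)). \]
Call a subgroup of $\Perm(G)$ \emph{regular} if it is simply transitive on $G$. The interest of the quotient
\[ T(G)=\NHol(G)/\Hol(G) \]
is that it parametrizes the regular copies of $G$ whose normalizer is $\Hol(G)$, an observation which goes back to G.~A.~Miller \cite{Miller}.

\vspace{2mm}

The group $T(G)$ is elementary $2$-abelian when $G$ is finitely generated abelian \cite{Mills}, dihedral or generalized quaternion \cite{Kohl}, finite centerless perfect \cite{CDV}, or finite almost simple \cite{ASG}. The situation for finite $p$-groups of class two is quite different. There $T(G)$ need not be a $2$-group \cite{Caranti}, and it can contain any prescribed finite group \cite{CT}.

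\vspace{2mm}

C.~Tsang \cite[Conjecture 1.1]{Tsang} conjectured that $T(G)$ has exponent at most $2$ whenever $G$ is centerless. She attached a triplet of maps $(f,h,g)$ to each $\pi\in\NHol(G)$, and her main theorem \cite[Theorem 3.1]{Tsang} gives fifteen properties of this triplet together with criteria for $\pi^2\in\Hol(G)$. From it she deduced the conjecture for almost simple, centerless perfect, and complete groups. We recall the full statement as Theorem \ref{main thm}, once the notation is available.

\vspace{2mm}

Our purpose is to give a simpler proof of this theorem. The proof in \cite{Tsang}, which is the only one known to us, rests on two commutator calculations. The first shows that $f(G)$ and $h(G)$ commute and that $[G,G]\subseteq\ker(f)\ker(h)$. The second combines these facts with two cocycle relations for $g$, to show that $g$ induces a homomorphism and an anti-homomorphism onto certain quotients of $G$. We need neither the calculations nor the cocycle relations. The argument has three ingredients.
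\begin{enumerate}[(i)]
\item The subgroup $\pi\lambda(G)\pi^{-1}$ is the kernel of a projection $\Hol(G)\to\Aut(G)$, which maps $\rho(G)$ onto $f(G)$ and $\lambda(G)$ onto $h(G)$. So $f(G)$ and $h(G)$ commute because left and right translations do, and the claims about $g$ become the first isomorphism theorem. This step works for every group $G$.
\item The groups $f(G)$ and $h(G)$ have the same image in $\Aut(G)/\Inn(G)$. This image must be abelian, which for centerless $G$ gives $[G,G]\subseteq\ker(f)\ker(h)$.
\item For centerless $G$ the product $f(G)h(G)$ is direct, and what remains is read off from its two coordinates.
\end{enumerate}

\vspace{2mm}

The two homomorphisms that the projection produces are not new. Up to conventions, one is the equivariant anti-homomorphism $\gamma$ which A.~Caranti and F.~Dalla Volta \cite[Theorem 5.2]{CDV} obtained from a functional equation, and the other is its opposite, as in \cite[Sections 2 and 3]{biskew}. For finite perfect groups, a direct decomposition as in (iii) appears in \cite[Proposition 7.2]{CDV}. What we add is to view both maps as restrictions of one homomorphism, and to derive the theorem from that. Several short steps follow the ideas of \cite{Tsang}, namely the use of the trivial center in (1), (5), (6), the embedding in (9), the comparison of coordinates in B, and the last paragraph of C. No result of these papers is assumed.

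\vspace{2mm}

Section \ref{app sec}, which is not needed for the proof, contains two by-products. Tsang's sufficient condition (c) for $\pi^2\in\Hol(G)$ is also necessary (Theorem \ref{converse}), and her conjecture fails for a group of order $605$ (Theorem \ref{example}).

\section{Preliminaries}\label{prelim sec}

No hypothesis on the group $G$ is needed yet. We use the standard decompositions
\[ \Hol(G)=\rho(G)\rtimes\Aut(G)=\lambda(G)\rtimes\Aut(G), \]
in which $\Aut(G)$ is the stabilizer of $1\in G$. For $x\in G$, let $\conj(x)=\lambda(x)\rho(x)$ be conjugation by $x$, so that $\Inn(G)=\conj(G)$.

\vspace{2mm}

Fix $\pi\in\NHol(G)$. The triplet of \cite{Tsang} is defined by writing, for $\sigma\in G$,
\begin{equation}\label{def}
\pi\lambda(\sigma)\pi^{-1}=\rho(g(\sigma))\,f(\sigma)=\lambda(g(\sigma))^{-1}\,h(\sigma).
\end{equation}
Here the first equality determines $g(\sigma)\in G$ and $f(\sigma)\in\Aut(G)$, and the second amounts to setting
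\begin{equation}\label{h def}
h(\sigma)=\conj(g(\sigma))f(\sigma).
\end{equation}
Thus $f(\sigma)$ and $h(\sigma)$ are the $\Aut(G)$-components of $\pi\lambda(\sigma)\pi^{-1}$ in the two decompositions, and so $f,h:G\to\Aut(G)$ are homomorphisms.

\vspace{2mm}

Let $g_0(\sigma)=g(\sigma)^{-1}$. Evaluating \eqref{def} at $1$ gives $g_0(\sigma)=\pi(\sigma\cdot\pi^{-1}(1))$. Hence
\begin{equation}\label{g0}
g_0\in\pi\rho(G)\quad\mbox{and}\quad g_0(1)=1,
\end{equation}
and in particular $g$ is a bijection.

\begin{lem}\label{key}
There are homomorphisms $\hat f,\hat h:G\to\Aut(G)$ such that, for all $\sigma,x,y\in G$ and $\varphi\in\Aut(G)$:
\begin{enumerate}[$(i)$]
\item $\hat f(g(\sigma))=f(\sigma)^{-1}$ and $\hat h(g(\sigma))=h(\sigma)$;
\item $\hat f(x)\hat h(y)=\hat h(y)\hat f(x)$;
\item $\hat f(\varphi(x))=\varphi\hat f(x)\varphi^{-1}$ and $\hat h(\varphi(x))=\varphi\hat h(x)\varphi^{-1}$.
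\end{enumerate}
\end{lem}

\begin{proof}
Since $\pi$ normalizes $\Hol(G)$, the conjugate $N=\pi\lambda(G)\pi^{-1}$ of $\lambda(G)$ is again a regular normal subgroup of $\Hol(G)$. A regular subgroup complements the stabilizer of a point, so $\Hol(G)=N\rtimes\Aut(G)$. Let
\[ r:\Hol(G)\longrightarrow\Aut(G) \]
be the homomorphism which is trivial on $N$ and the identity on $\Aut(G)$, and put $\hat f=r\circ\rho$ and $\hat h=r\circ\lambda$. Applying $r$ to \eqref{def} gives (i). Applying $r$ to
\[ \rho(x)\lambda(y)=\lambda(y)\rho(x),\quad
\rho(\varphi(x))=\varphi\rho(x)\varphi^{-1},\quad
\lambda(\varphi(x))=\varphi\lambda(x)\varphi^{-1} \]
gives (ii) and (iii).
\end{proof}

\section{The main theorem}\label{main sec}

We number the assertions as in \cite[Theorem 3.1]{Tsang}, to make comparison easy.

\begin{thm}[Tsang]\label{main thm}
Suppose that $G$ is centerless, and let $(f,h,g)$ be the triplet attached to $\pi\in\NHol(G)$ by \eqref{def}.
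\begin{enumerate}[A.]
\item The triplet has the following properties.
\begin{enumerate}[$(1)$]
\item $\ker(f)\cap\ker(h)=1$.
\item $[G,G]\subseteq\ker(f)\ker(h)$.
\item $[f(G),h(G)]=1$.
\item $\Inn(G)\subseteq f(G)h(G)$ and $f(G)\Inn(G)=h(G)\Inn(G)$.
\item $f(G)\cap h(G)=1$.
\item Both $f(G)$ and $h(G)$ are normal in $\Aut(G)$ and have trivial center.
\item $f(G)\cap\Inn(G)=f(\ker(h))$.
\item $h(G)\cap\Inn(G)=h(\ker(f))$.
\item The set $\Gamma=\{f(\sigma)h(\sigma):\sigma\in G\}$ is a normal subgroup of $\Aut(G)$, and $\Gamma\simeq G$.
\item The images of $\ker(f)$ and $\ker(h)$ under $g$ are characteristic subgroups of $G$.
\item $g(\ker(f))\simeq\ker(f)$ and $g(\ker(h))\simeq\ker(h)$.
\item The map $G\to G/g(\ker(h))$ induced by $g$ is a surjective homomorphism.
\item The map $G\to G/g(\ker(f))$ induced by $g$ is a surjective anti-homomorphism.
\item $G/\ker(h)\simeq G/g(\ker(h))$ and $G/\ker(f)\simeq G/g(\ker(f))$.
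\item $G/\ker(f)\ker(h)\simeq G/g(\ker(f))g(\ker(h))$.
\end{enumerate}
\vspace{2mm}
\item The element $\pi^2$ lies in $\Hol(G)$ exactly when both of the following hold.
\begin{enumerate}
\item[$(a)$] The map $G\to G/\ker(f)$ induced by $g$ is an anti-homomorphism.
\item[$(b)$] The map $G\to G/\ker(h)$ induced by $g$ is a homomorphism.
\end{enumerate}
A sufficient condition for this is:
\begin{enumerate}
\item[$(c)$] $g(\ker(f))\subseteq\ker(f)$ and $g(\ker(h))\subseteq\ker(h)$.
\end{enumerate}
\vspace{2mm}
\item Each of the next two conditions implies the other, and also $(c)$.
\begin{enumerate}
\item[$(d)$] $\Gamma=\Inn(G)$.
\item[$(e)$] The exponent of $G/\ker(f)\ker(h)$ is at most $2$.
\end{enumerate}
\end{enumerate}
\end{thm}

Throughout the proof we abbreviate $F=f(G)$, $H=h(G)$, and $I=\Inn(G)$.

\subsection{Proof of A}

The first group of assertions comes from Lemma \ref{key} alone.

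\begin{proof}[Proof of $(3),(10),(12),(13),(14)$]
As $g$ is bijective, Lemma \ref{key}(i) gives
\[ \hat f(G)=F,\quad \hat h(G)=H,\quad \ker(\hat f)=g(\ker(f)),\quad \ker(\hat h)=g(\ker(h)). \]
So (3) is Lemma \ref{key}(ii). By Lemma \ref{key}(iii), the two images are normal in $\Aut(G)$ and the two kernels are characteristic in $G$, which proves (10). Moreover, $\hat h$ and $\hat f$ induce isomorphisms
\[ G/g(\ker(h))\simeq H,\qquad G/g(\ker(f))\simeq F, \]
and (14) follows. By Lemma \ref{key}(i), these isomorphisms turn the maps in (12) and (13) into $\sigma\mapsto h(\sigma)$ and $\sigma\mapsto f(\sigma)^{-1}$, a homomorphism onto $H$ and an anti-homomorphism onto $F$.
\end{proof}

From now on we use that $\conj$ is injective. By \eqref{h def} and (3), the bijection $\conj\circ g:G\to I$ is given by
\begin{equation}\label{coord}
\conj(g(\sigma))=f(\sigma)^{-1}h(\sigma).
\end{equation}

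\begin{proof}[Proof of $(1),(4),(5),(6)$]
The map \eqref{coord} is injective, which gives (1), and its image is $I$, which gives (4). By (3), the group $F\cap H$ and the centers of $F$ and $H$ all centralize $FH$, and hence $I$. But an automorphism $\varphi$ centralizing $I$ satisfies $\conj(\varphi(x))=\conj(x)$ for all $x\in G$, so it is trivial. This proves (5) and (6), the normality having been noted above.
\end{proof}

Thus $FH=F\times H$ is a direct product, and \eqref{coord} displays the two coordinates of each element of $I$.

\begin{proof}[Proof of $(7),(8),(11)$]
The element \eqref{coord} lies in $F$ exactly when $h(\sigma)=1$, and in $H$ exactly when $f(\sigma)=1$. Therefore
\begin{equation}\label{meet}
\begin{aligned}
F\cap I&=\conj(g(\ker(h)))=f(\ker(h)),\\
H\cap I&=\conj(g(\ker(f)))=h(\ker(f)).
\end{aligned}
\end{equation}
This contains (7) and (8). It also gives (11), because $f$ is injective on $\ker(h)$ and $h$ is injective on $\ker(f)$ by (1).
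\end{proof}

\begin{proof}[Proof of $(2),(15)$]
Both $h$ and $\hat h$ map $G$ onto $H$. Taking the preimage of $H\cap I=h(\ker(f))=\hat h(g(\ker(f)))$ under each of them, we obtain
\[ G/\ker(f)\ker(h)\simeq H/(H\cap I)\simeq G/g(\ker(f))g(\ker(h)), \]
which is (15). The middle group is isomorphic to $HI/I$. This equals $FI/I$ by (4), so it is abelian by (3), and (2) follows.
\end{proof}

\begin{proof}[Proof of $(9)$]
The homomorphism $\Phi:G\to F\times H$ with $\Phi(\sigma)=f(\sigma)h(\sigma)$ is injective by (1). Its image is $\Gamma=\{\hat f(x)^{-1}\hat h(x):x\in G\}$, which is normal in $\Aut(G)$ by Lemma \ref{key}(iii).
\end{proof}

\subsection{Proof of B}

By \eqref{g0}, we have $\pi^2\in\Hol(G)$ if and only if the permutation $g_0^2$ lies in $\Aut(G)$, that is, if and only if $\conj\circ g_0^2$ is a homomorphism. Replace $\sigma$ by $g(\sigma)^{-1}$ in \eqref{coord} and invert both sides to get
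\[ \conj(g_0^2(\sigma))=f(g(\sigma))^{-1}\,h(g(\sigma)). \]
A map into $F\times H$ is a homomorphism exactly when both of its coordinates are. For the first coordinate this is (a), and for the second it is (b). If (c) holds, then (a) and (b) follow from (13) and (12) by passing to a further quotient. \qed

\subsection{Proof of C}

We have $\Phi(\sigma)I=h(\sigma^2)I$ by \eqref{coord}, and $h^{-1}(I)=\ker(f)\ker(h)$ by (8). So (e) says that $\Gamma\subseteq I$. By \eqref{coord} again, inverting the first coordinate is an involution of the set $F\times H$ which interchanges $\Gamma$ and $I$. Hence $\Gamma\subseteq I$ forces $I\subseteq\Gamma$, and (e) is equivalent to (d).

\vspace{2mm}

If (d) holds, then $\alpha=\Phi^{-1}\circ\conj$ is an automorphism of $G$. By \eqref{meet}, it maps $g(\ker(f))$ onto $\ker(f)$ and $g(\ker(h))$ onto $\ker(h)$. But $\alpha$ preserves $g(\ker(f))$ and $g(\ker(h))$ by (10), so (c) holds, with equalities. \qed

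\section{Applications}\label{app sec}

The consequences of Theorem \ref{main thm} for almost simple, perfect, and complete groups are in \cite[Section 4]{Tsang}, and we do not repeat them. We record instead two facts suggested by the proof above. The first sharpens B.

\begin{thm}\label{converse}
In the setting of Theorem $\ref{main thm}$, condition $(c)$ is equivalent to $\pi^2\in\Hol(G)$.
\end{thm}

\begin{proof}
By B, it suffices to derive (c) from (a) and (b). For all $\tau\in G$, formula \eqref{coord} shows that
\[ g(\zeta\tau)=\begin{cases}
g(\zeta)g(\tau)&\mbox{if }\zeta\in\ker(f),\\
g(\tau)g(\zeta)&\mbox{if }\zeta\in\ker(h).
\end{cases} \]
In the first case (a) makes $f(g(\zeta))$ central in $F$, and in the second case (b) makes $h(g(\zeta))$ central in $H$. Both centers are trivial by (6).
\end{proof}

In the proof of C, two copies of $G$ inside a direct product were interchanged by inverting one coordinate. This suggests building elements of $\NHol(G)$ by inverting and permuting the coordinates of a direct product. Doing so disproves \cite[Conjecture 1.1]{Tsang}.

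\begin{thm}\label{example}
Let $q=2n+1$ and $p$ be primes with $p\equiv1\pmod q$. There is a centerless group $G$ of order $p^nq$ such that $T(G)$ has an element of order $q-1$.
\end{thm}

\begin{proof}
Let $S=\bF_p\rtimes\bF_p^\times$ be the affine group of $\bF_p$, with projection $\delta:S\to\bF_p^\times$, and let $\omega\in\bF_p^\times$ have order $q$. Consider the normal subgroup
\[ G=\{a\in S^n:(\delta(a_1),\dots,\delta(a_n))=(t,t^2,\dots,t^n)\mbox{ for some }t\in\langle\omega\rangle\} \]
of $S^n$. We have $G=V\rtimes\langle z\rangle$, where $z$ has order $q$ and acts on $V=\bF_p^n$ by the matrix $D=\mathrm{diag}(\omega,\dots,\omega^n)$. An element of $S^n$ centralizing $V$ lies in $V$, and $D$ fixes no non-zero vector. So $G$ is centerless, and $S^n$ embeds in $\Aut(G)$ by conjugation.

\vspace{2mm}

Any $\varphi\in\Aut(G)$ acts on the normal Sylow subgroup $V$ by a matrix $M$, and if $\varphi(z)\in Vz^u$, then $MDM^{-1}=D^u$. Since $\det(D)=\omega^{n(n+1)/2}$ has order $q$, we get $u\equiv1\pmod q$. Then $M$ is diagonal, because $D$ has distinct eigenvalues. Hence $|\Aut(G)|\leq(p-1)^np^n=|S^n|$, and every automorphism of $G$ is conjugation by an element of $S^n$. As $xay=(xy)\cdot y^{-1}ay$, it follows that $\Hol(G)$ consists of the restrictions to $G$ of those maps
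\begin{equation}\label{two-sided}
S^n\longrightarrow S^n;\quad a\mapsto xay\qquad(x,y\in S^n)
\end{equation}
which preserve $G$.

\vspace{2mm}

For $a\in S^n$, put $a_{-i}=a_i^{-1}$ and read the indices modulo $q$. The formula
\[ \pi_k(a)=(a_k,a_{2k},\dots,a_{nk}) \]
then defines an action $k\mapsto\pi_k$ of $(\bZ/q\bZ)^\times$ on the set $S^n$. Each $\pi_k$ permutes the coordinates and inverts some of them, so it normalizes the group of maps \eqref{two-sided}. It also preserves $G$, replacing the parameter $t$ by $t^k$. Its restriction to $G$ therefore lies in $\NHol(G)$. This restriction fixes $1$, and automorphisms of $G$ leave $t$ unchanged, so it lies in $\Hol(G)$ only for $k=1$. Thus the cyclic group $(\bZ/q\bZ)^\times$ embeds in $T(G)$.
\end{proof}

For $(p,q)=(11,5)$ we obtain a centerless group $G$ of order $605$ with an element of order $4$ in $T(G)$. This agrees with the computation in \cite[Theorem 4.5]{Tsang}, which left one group of order $605$ undecided. The choice $(p,q)=(29,7)$ shows that $T(G)$ need not even be a $2$-group.

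\end{document}
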